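\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\newcommand{\T}{\mathcal{T}}
\newcommand{\del}{\backslash}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{subproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\begin{document}
\title{A sharp tangle bound for preserving\\ matroid 3-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a 3-connected matroid with a tangle, and let $N$ be a minor without loops or coloops whose ground set has rank $t$ in the tangle matroid. Geelen and van Zwam showed that, if the tangle has order at least $20k+t-13$, then $k$ elements, independent over $E(N)$ in the tangle matroid, can all be deleted or all be contracted so that 3-connectivity and $N$ are retained. We reduce the order to $4k+t-2$ for all $k\geq2$. For $t\geq24(k-1)$ we determine the least sufficient order exactly: it is $2k+t-1$.
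\end{abstract}

\section{Introduction}

In terms of branch width, our result reads as follows.

\begin{theorem}\label{thm:intro}
Let $k$ be a positive integer, and let $N$ be a minor of a 3-connected matroid $M$. Suppose that $M$ has branch width at least $4k+2|E(N)|$, or at least $\max\{2k+2|E(N)|,\,26k\}$. Then $M$ has an independent and coindependent set $Z$ of size $k$ for which $M\del Z$ or $M/Z$ is 3-connected and has $N$ as a minor.
\end{theorem}

Geelen and van Zwam \cite{GvZ} reached this conclusion from branch width $20k+2|E(N)|$. Both bounds come from statements about tangles. Suppose that $N$ has no loops or coloops. Let $\T$ be a tangle of $M$, let $\rho$ be the rank function of its tangle matroid, and put $t:=\rho(E(N))$. Call $Z\subseteq E(M)$ \emph{$\T$-detachable} if $\rho(E(N)\cup Z)=t+|Z|$ and one of $M\del Z$, $M/Z$ is 3-connected with $N$ as a minor. Let $\Theta(k,t)$ be the least $\theta\geq3$ such that, for all such $M$, $N$, and $\T$, order at least $\theta$ guarantees a $\T$-detachable set of size $k$. For $k\geq1$, the main theorem of \cite{GvZ} is the following.

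\begin{theorem}[{\cite[Theorem 5.3]{GvZ}}]\label{thm:old}
$\Theta(k,t)\leq20k+t-13$.
\end{theorem}

Our main result (Theorem \ref{thm:main}) gives, for $k\geq2$,
\[
 2k+t-1\ \leq\ \Theta(k,t)\ \leq\ 4k+t-2,
\]
with \emph{equality on the left whenever $t\geq24(k-1)$}. We expect equality for smaller $t$ too, but have not proved it.

These theorems descend from Tutte's Wheels and Whirls Theorem \cite{Tutte} and the Splitter Theorem of Seymour \cite{Seymour} and Tan \cite{Tan}, which remove one element. For two elements there are now detailed structural results. Brettell, Whittle, and Williams \cite{BWW} proved a splitter theorem for pairs, in which a $\Delta$-$Y$ or $Y$-$\Delta$ exchange is allowed and $N$ is kept up to isomorphism. Brettell, Semple, and Toft \cite{BST} classified the 3-connected matroids on at least 13 elements in which no pair can be deleted or contracted without losing 3-connectivity. For general $k$ we know of no earlier improvement of Theorem \ref{thm:old}.

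From \cite{GvZ} we take the idea of working with flats of the tangle matroid, and two results that produce a single removable element. The proof there first makes a mixture of deletions and contractions, and then undoes most of them. We instead build a mixture all of whose subsets preserve 3-connectivity, so that $2k-1$ elements are enough. A removable element can fail to extend such a set only because of a triangle or triad through an element already removed. In Section \ref{sec:chains} we overcome these triangles and triads at a cost of one unit of rank per removed element. In Section \ref{sec:exchange} an exchange argument eliminates that cost when the order is large. Section \ref{sec:lower} contains the extremal examples.

\paragraph{Notation.} Undefined terms are as in Oxley \cite{Oxley}. We abbreviate $A\cup\{e\}$ to $A+e$, and we use $\lambda_M(A)=\rk_M(A)+\rk^*_M(A)-|A|$. Minors are labelled: having $N$ as a minor refers to $N$ itself. By \emph{orthogonality} we mean that, if $e\in\cl(A)\cap\cl^*(B)$ and $e\notin A\cup B$, then $A$ meets $B$.

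\section{Separations, fans, and tangles}

In this section $M$ is a 3-connected matroid with at least five elements, and $N$ is a minor of $M$ without loops or coloops.

An element $e$ is \emph{$N$-deletable} if $N$ is a minor of $M\del e$, and \emph{deletable} if, in addition, $M\del e$ is 3-connected. The dual terms are \emph{$N$-contractible} and \emph{contractible}. An element is \emph{removable} if it is deletable or contractible, and \emph{flexible} if it is both $N$-deletable and $N$-contractible. It is \emph{essential} if neither $M\del e$ nor $M/e$ is 3-connected.

\subsection{Separations}

\begin{lemma}\label{lem:triangle}
If $\{a,b,c\}$ is a triangle, $a$ is $N$-contractible, and $b\notin E(N)$, then $b$ is $N$-deletable.
\end{lemma}

\begin{proof}
Otherwise $N$ is a minor of $M/\{a,b\}$, in which $c$ is a loop. So $N$ is a minor of $M/\{a,b,c\}=M/\{a,c\}\del b$.
\end{proof}

\begin{lemma}\label{lem:guts}
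Let $z\in L\subseteq E(M)$, where $\lambda_M(L)\leq2$, $|L|\geq3$, and $|E(M)-L|\geq2$. If $M\del z$ is 3-connected, then $z\in\cl(L-z)$. If $M/z$ is 3-connected, then $z\in\cl^*(L-z)$, that is, $z\notin\cl(E(M)-L)$.
\end{lemma}

\begin{proof}
If $z\notin\cl(L-z)$, then $\lambda_{M\del z}(L-z)\leq1$. The second statement is dual.
\end{proof}

\begin{lemma}\label{lem:minimal}
Let $z$ be $N$-deletable, and let $(A,B)$ be a 2-separation of $M\del z$ with $A$ inclusionwise minimal. Then $z\in\cl^*(A)-\cl(A)$ and $\lambda_M(A+z)\leq2$. If $|A|=2$, then $A+z$ is a triad. If $|A|\geq3$, then
\begin{enumerate}
\item $\lambda_M(A_0+z)\geq3$ whenever $A_0\subsetneq A$ and $|A_0|\geq2$;
\item each $w\in A$ lies in both $\cl(A-w)$ and $\cl^*((A+z)-w)$;
\item if $|A\cap E(N)|\leq1$, then every element of $A-E(N)$ is flexible.
\end{enumerate}
\end{lemma}

\begin{proof}
As $M$ is 3-connected, neither $A$ nor $B$ spans $z$. Hence $z\in\cl^*(A)$, and $\lambda_M(A_0+z)=\lambda_{M\del z}(A_0)+1$ for all $A_0\subseteq A$. This gives everything up to and including (i).

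Let $|A|\geq3$, and write $M\del z$ as a 2-sum of connected matroids $M_A$ on $A+p$ and $M_B$ on $B+p$. The minimality of $A$ makes $M_A$ 3-connected, so all its single-element deletions and contractions are connected. Applied to $p$, this shows that $w$ lies in a circuit and in a cocircuit of $M\del z$ inside $A$, which proves (ii).

For (iii), fix a way of obtaining $N$ from $M\del z$. Removing $A-E(N)$ from $M_A$ in this way leaves a matroid $M_0$ on $(A\cap E(N))+p$, and the corresponding minor of $M\del z$ depends only on $M_0$ and $M_B$. Since $N$ has no loops or coloops, $M_0$ has one element or is $U_{1,2}$. Thus $M_0$ is a minor of every connected matroid with at least two elements whose ground set contains $E(M_0)$. In particular it is a minor of $M_A\del w$ and of $M_A/w$, for each $w\in A-E(N)$.
\end{proof}

\subsection{Fans}

A \emph{fan} is a sequence of at least three distinct elements whose consecutive triples are alternately triangles and triads. Its first and last elements are its \emph{ends}.

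\begin{lemma}[Oxley and Wu \cite{OW}]\label{lem:OW}
Suppose that $M$ is not a wheel or whirl. Every essential element lies in a fan, and every maximal fan can be ordered so that neither end is essential.
\end{lemma}

\begin{lemma}\label{lem:ends}
Suppose that $M$ is not a wheel or whirl, and let $\Phi$ be a maximal fan with at least four elements. If $|\Phi\cap E(N)|=1$, then some end of $\Phi$ is removable. If $\Phi\cap E(N)=\emptyset$, then both ends are removable.
\end{lemma}

\begin{proof}
The first statement is contained in \cite[Lemma 2.23]{GvZ}. For the second, let $\Phi=(e_1,e_2,\ldots)$ and assume, by duality, that $\{e_1,e_2,e_3\}$ is a triangle. The internal elements of $\Phi$ are essential, so $M\del e_1$ is 3-connected by Lemma \ref{lem:OW}.

Suppose that $N$ is obtained from $M/e_1$. If one of $e_2,e_3$ is contracted, the other becomes a loop. If both are deleted, then $e_4$ becomes a coloop, so $N$ is a minor of $M/e_1\del e_4$, in which $\{e_2,e_3\}$ is a separator. In either case $N$ is a minor of $M/\{e_1,e_2,e_3\}=M/\{e_2,e_3\}\del e_1$. So $e_1$ is deletable. The other end is symmetric.
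\end{proof}

\subsection{Tangles}

Tangles originate with Robertson and Seymour \cite{RS}. A \emph{tangle of order $\theta$} of $M$ is a family $\T$ of sets $A$ with $\lambda_M(A)<\theta$ such that $\T$ contains $A$ or $E(M)-A$ whenever $\lambda_M(A)<\theta$, no three members cover $E(M)$, and no member is the complement of a singleton. The largest order of a tangle is the branch width minus one. Put
\[
 \rho(A):=\min\bigl(\{\theta\}\cup\{\lambda_M(B):A\subseteq B\in\T\}\bigr).
\]
This is the rank function of the \emph{tangle matroid} $M(\T)$; see \cite{GGRW} for these facts. Independent sets of $M(\T)$ are independent and coindependent in $M$ \cite[Lemma 2.29]{GvZ}.

The word \emph{flat} will always refer to $M(\T)$, whose closure operator is $\cl_\T$. A set $A$ is \emph{small} if $\rho(A)<\theta$. Thus three small sets never cover $E(M)$.

\begin{lemma}\label{lem:flat}
Let $\theta\geq3$, let $U$ be a small flat, and let $V$ be a union of two small sets. Then $\rho(V)\leq\lambda_M(V)$ and $\rho(U)=\lambda_M(U)$. If $U\subsetneq V$, then $\lambda_M(U)<\lambda_M(V)$. In particular, every flat is closed and coclosed in $M$.
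\end{lemma}

\begin{proof}
The complement of $V$ is not small, so $V\in\T$ if $\lambda_M(V)<\theta$. This proves the first inequality. A member of $\T$ attaining the minimum in the definition of $\rho(U)$ has rank $\rho(U)$, and so equals $U$. If $U\subsetneq V$, then $\rho(U)<\rho(V)$. For the last statement take $V=U+e$.
\end{proof}

The long lines of the tangle matroid of an order-3 tangle are the maximal members of the tangle that have at least three elements. We use the following theorem in that form.

\begin{theorem}[Geelen and van Zwam {\cite[Theorem 3.1]{GvZ}}]\label{thm:line}
Let $L$ be a maximal member of a tangle of order 3 of $M$, with $|L|\geq3$. If $f\in L$ and $L-f$ avoids $E(N)$, then $L-f$ contains a removable element.
\end{theorem}

\section{Removal sets}

Until the end of Section \ref{sec:exchange}, $M$ is a 3-connected matroid on $E$ with a tangle $\T$ of order $\theta\geq3$, the minor $N$ has no loops or coloops, and $t=\rho(E(N))$. Sets of size less than $\theta$ are small, so $|E|\geq3\theta-2$.

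\begin{definition}
Let $S\subseteq E-E(N)$ come with a partition into parts $X$ and $Y$. For $S_0\subseteq S$, put $M[S_0]:=M/(X\cap S_0)\del(Y\cap S_0)$. We call $S$ a \emph{removal set} if $N$ is a minor of $M[S]$, and $M[S_0]$ is 3-connected for every $S_0\subseteq S$.
\end{definition}

Let $T:=M(\T)/E(N)$, and let $v$ be the largest rank in $T$ of a removal set. Subsets of removal sets are removal sets. So, by the pigeonhole principle,
\begin{equation}\label{eq:v}
 \text{if there is no $\T$-detachable set of size $k$, then } v\leq2k-2.
\end{equation}

For the rest of this section, $S=X\cup Y$ is a removal set with $|S|\leq\theta-3$. We write $M':=M[S]$ and $E':=E-S$, and note that $|E'|\geq7$. All notions below are relative to $S$. Duality exchanges $X$ and $Y$, and preserves $\T$.

\subsection{Marked pairs}

A \emph{triple} is a triangle of $M/X$ or a triad of $M\del Y$. The triples inside $E'$ are the triangles and triads of $M'$. A \emph{marked pair} of $s\in S$ is a pair $\{a,b\}\subseteq E'$ such that $\{s,a,b\}$ is a triple. By Lemma \ref{lem:flat}, a flat containing $S$ either contains or avoids each marked pair.

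\begin{lemma}\label{lem:extend}
Let $z\notin\cl_\T(S)$ be deletable in $M'$. Then either adding $z$ to $Y$ gives a removal set, or $z$ lies in a marked pair of an element of $X$.
\end{lemma}

\begin{proof}
A triad of $M\del Y$ through $z$ meets $X$, because $M'\del z$ is 3-connected. It has only one element in $X$, because $z\notin\cl_\T(S)$. So we may assume that there is no such triad.

Since $M\del Y$ is cosimple, $z$ is then in no triad of $M\del Y_0$ for any $Y_0\subseteq Y$. Hence $M[S_0]\del z$ is simple and cosimple for all $S_0\subseteq S$. A simple and cosimple single-element extension or coextension of a 3-connected matroid is 3-connected \cite[Proposition 8.2.7]{Oxley}. Induction on $|S-S_0|$ finishes the proof.
\end{proof}

An element $x\in X$ \emph{blocks} a set $A\subseteq E'$ if $x\in\cl_M(A\cup(X-x))$. Dually, $y\in Y$ blocks $A$ if $y\in\cl^*_M(A\cup(Y-y))$.

\begin{lemma}\label{lem:block}
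Let $A\subseteq E'$.
\begin{enumerate}
\item If $s$ blocks $A$, then every marked pair of $s$ meets $A$.
\item Suppose that no element of $R\subseteq S$ blocks $A$. Then each subset of $A$ has the same rank and corank in $M[S-R]$ as in $M'$. Each element that blocks $A$ also does so relative to $S-R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is orthogonality in $M$. In (ii), the elements of $R\cap X$ are coloops of $M|(A\cup X)$, and those of $R\cap Y$ are coloops of $M^*|(A\cup Y)$.
\end{proof}

\subsection{Thin sets}

A set $A\subseteq E'$ is \emph{thin} if it is small and $\lambda_{M'}(A)\leq2$. A \emph{line} of $M'$ is a maximal thin set with at least three elements.

\begin{lemma}\label{lem:thin}
The thin sets form a tangle of order 3 of $M'$. If $A\subseteq E'$ is a union of two small sets and $\lambda_{M'}(A)\leq2$, then $A$ is thin.
\end{lemma}

\begin{proof}
If $\lambda_{M'}(A)\leq2$, then $\lambda_M(A)$ and $\lambda_M(A\cup S)$ are at most $|S|+2<\theta$. So $A$ or $E'-A$ is thin. Lemma \ref{lem:flat} gives the second statement, and shows that $A\cup S$ is small when $A$ is thin. Hence three thin sets cannot cover $E'$. Singletons are thin, so their complements are not.
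\end{proof}

It follows that lines are closed and coclosed in $M'$, and that fans of $M'$ are thin. In particular $M'$ is not a wheel or whirl. By submodularity, the union of two thin sets with two common elements is thin.

Suppose that $z$ is $N$-deletable, but not deletable, in $M'$. Some 2-separation of $M'\del z$ has a small side. We call a minimal such side $A$ an \emph{obstruction} to deleting $z$. Lemma \ref{lem:minimal} applies to $A$, and $A+z$ is thin. Obstructions to contraction are dual.

Let $S\subseteq V\subseteq E$ and $A\subseteq E'$. If $I$ is spanned in $M/X$ both by $A$ and by $V-X$, then submodularity gives
\begin{equation}\label{eq:rank}
 \rk_M(V\cup A)-\rk_M(V)\leq\rk_{M'}(A)-\rk_{M/X}(I).
\end{equation}
Adding \eqref{eq:rank} to its dual, with $I=A\cap V$, we obtain
\begin{equation}\label{eq:lambda}
 \lambda_M(V\cup A)-\lambda_M(V)\leq\lambda_{M'}(A)-\lambda_{M'}(A\cap V).
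\end{equation}

The \emph{anchors} of a thin set $A$ are the elements of $A$, of $Y\cap\cl_{M/X}(A)$, and of $X\cap\cl^*_{M\del Y}(A)$.

\begin{lemma}\label{lem:anchor}
If a flat $U$ contains $S$ and two anchors of a thin set $A$, then $A\subseteq U$.
\end{lemma}

\begin{proof}
We may assume that $U$ is small. By Lemma \ref{lem:flat} it suffices to prove $\lambda_M(U\cup A)\leq\lambda_M(U)$. If $|A\cap U|\geq2$, this follows from \eqref{eq:lambda}. Otherwise choose a set $I\subseteq U$ of two anchors with $A\cap U\subseteq I$. The set $I-X$ is independent in $M/X$, and $I-Y$ is coindependent in $M\del Y$. So \eqref{eq:rank} and its dual give
\begin{align*}
 \lambda_M(U\cup A)-\lambda_M(U)
 &\leq\rk_{M'}(A)-|I-X|+\rk^*_{M'}(A)-|I-Y|-|A-U|\\
 &=\lambda_{M'}(A)-2\leq0.\qedhere
\end{align*}
\end{proof}

\section{Following triangles and triads}\label{sec:chains}

For the general bound we enlarge the flat spanned by $E(N)\cup S$ so that it includes one marked pair of each element of $S$. Outside the larger flat, a chain of triples must end at an element that extends $S$.

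\begin{theorem}\label{thm:four}
If $k\geq1$ and $\theta\geq4k+t-2$, then there is a $\T$-detachable set of size $k$.
\end{theorem}

\begin{proof}
Suppose not, and let $S=X\cup Y$ be a removal set of size $v$ that is independent in $T$. By \eqref{eq:v}, $|S|\leq2k-2\leq\theta-3$. Terms such as $N$-deletable refer to $M'=M[S]$.

Let $F_0:=\cl_\T(E(N)\cup S)$. For each $s\in S$ having a marked pair outside $F_0$, choose one such pair $P_s$. If possible, choose it to contain an element that is not $N$-deletable (when $s\in Y$), or not $N$-contractible (when $s\in X$). Let $F$ be the flat spanned by $F_0$ and the chosen pairs. Each pair raises the rank by at most one, so
\[
 \lambda_M(F)=\rho(F)\leq t+2v\leq\theta-2.
\]

Call $V$ \emph{tight} if it is small, $F\subsetneq V$, and $\lambda_M(V)=\lambda_M(F)+1$. By Lemma \ref{lem:flat}, $F+a$ is tight for every $a\notin F$. Moreover, if $V$ is tight and $A$ is small, then
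\begin{equation}\label{eq:tight}
 \lambda_M(V\cup A)\geq\lambda_M(V),\text{ and equality implies that $V\cup A$ is tight.}
\end{equation}
A \emph{front} is a pair $(V,z)$, with $V$ tight and $z\in V-F$, such that
\begin{equation}\label{eq:front}
 z\text{ is $N$-deletable},\qquad z\in\cl_{M'}((V-S)-z),\qquad z\notin\cl^*_M(V-z),
\end{equation}
or such that the three dual conditions hold.

\begin{claim}\label{cl:step}
Let $V$ be tight, and let $\{a,u,b\}$ be a triangle of $M/X$ with $a\in V-F$, $u\in V$, and $b\notin V$. If $a$ is $N$-contractible, then $(V+b,b)$ is a front.
\end{claim}

\begin{subproof}
Since $b\in\cl_M(V)$, it follows from \eqref{eq:tight} that $V+b$ is tight and $b\notin\cl^*_M(V)$. If $u\in E'$, then Lemma \ref{lem:triangle} completes the proof.

Otherwise $u\in Y$, and $P_u\subseteq F-F_0$ is defined. As $P_u$ spans $u$ in $M/X$, we have $b\in\cl_{M'}(P_u+a)$. Suppose that $b$ is not $N$-deletable. By our choice, $P_u=\{c,d\}$ with $c$ not $N$-deletable. Thus $N$ is a minor of $M'/\{a,b,c\}$. The sets $\{a,b,c\}$ and $\{a,c,d\}$ both span $\{a,b,c,d\}$ in $M'$, and $d\notin E(N)$. So $N$ is a minor of $M'/\{a,c,d\}\del b$, a contradiction.
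\end{subproof}

We next show that a front exists. An element outside $F$ is either removable or, having an obstruction, lies in a line. Such a line has at most one element in $F$, by Lemma \ref{lem:anchor}. So Theorem \ref{thm:line} shows that some $a\notin F$ is removable, say contractible. By the definition of $v$ and the dual of Lemma \ref{lem:extend}, $a$ is in a marked pair $\{a,b\}$ of an element of $Y$. Now Claim \ref{cl:step} applies with $V=F+a$.

Choose a front $(V,z)$ with $|V|$ maximum. By duality we may assume \eqref{eq:front}. A triad of $M\del Y$ through $z$ would not be contained in $V$. It would, however, meet $V-z$, since it meets $X$ or is a triad of $M'$. The dual of Claim \ref{cl:step} would then give a larger front. Hence
\begin{equation}\label{eq:notriad}
 z\text{ is in no triad of }M\del Y.
\end{equation}
By Lemma \ref{lem:extend} and the definition of $v$, it follows that $z$ is not deletable. Let $A$ be an obstruction to deleting $z$, and put $L:=A+z$. By \eqref{eq:notriad}, $|A|\geq3$.

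Since $z\in\cl^*_{M'}(A)$, condition \eqref{eq:front} shows that $A$ meets $V$ but is not contained in it. If $|A\cap V|\geq2$, then Lemma \ref{lem:minimal}(i) and \eqref{eq:lambda} give $\lambda_M(V\cup L)<\lambda_M(V)$, contrary to \eqref{eq:tight}. So $A\cap V=\{u\}$ for some $u$. By \eqref{eq:lambda} and \eqref{eq:tight}, the set $V':=V\cup L$ is tight. All elements of $A-u$ are flexible, by Lemma \ref{lem:minimal}(iii).

\begin{claim}\label{cl:inside}
Every triple that meets $A-u$ is contained in $A$.
\end{claim}

\begin{subproof}
Let $\Delta$ be a triple containing $w\in A-u$. Either $\Delta$ meets $S$, or it meets $L-w$ by Lemma \ref{lem:minimal}(ii). So $|\Delta\cap V'|\geq2$. Claim \ref{cl:step}, its dual, and the choice of $V$ now force $\Delta\subseteq V'$.

Suppose that $\Delta\not\subseteq A$. If $|\Delta\cap V|=2$, let $a:=w$. Otherwise let $a$ be the unique element of $\Delta\cap V$. In both cases $a\neq u$. Put $I:=\{a,u,z\}$.

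If $\Delta$ is a triangle of $M/X$, then both $A$ and $V-X$ span $a$ in $M/X$. Since $A$ does not span $z$, the set $I$ has rank 3 there. If $\Delta$ is a triad of $M\del Y$, then both $A$ and $V-Y$ cospan $a$ in $M\del Y$, and $I$ has corank 3 there by \eqref{eq:notriad}. Apply \eqref{eq:rank} and its dual to $V$ and $L$, using $I$ in one and $\{u,z\}$ in the other. We obtain
\[
 \lambda_M(V')-\lambda_M(V)\leq\rk_{M'}(L)+\rk^*_{M'}(L)-5-(|L|-2)\leq-1,
\]
contrary to \eqref{eq:tight}.
\end{subproof}

Consecutive triples of a fan share two elements, so every fan of $M'$ meeting $A-u$ lies in $A$. By Lemma \ref{lem:OW}, some $w\in A-u$ is therefore not essential. Being flexible, $w$ is removable. By Claim \ref{cl:inside} it lies in no marked pair, so $S+w$ is a removal set. As $w\notin F$, this contradicts the definition of $v$.
\end{proof}

\section{Exchanging removed elements}\label{sec:exchange}

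At order $2k+t-1$, the flat $F$ spanned by $E(N)\cup S$ may be a hyperplane, and then there is no room to enlarge it. We put the auxiliary sets in a second flat $W$, whose rank is bounded independently of $t$. The aim is to show that few elements lie outside $F\cup W$. The main difficulty is posed by fans joining $F$ to $W$, and we use such a fan to replace an element of $S$ by a better one.

\begin{theorem}\label{thm:two}
If $k\geq1$ and $\theta\geq\max\{2k+t-1,\,26k-25\}$, then there is a $\T$-detachable set of size $k$.
\end{theorem}

\begin{proof}
Suppose not. By \eqref{eq:v}, we have $t+v<\theta$ and $13v<\theta$. In particular $2v\leq\theta-3$.

Given a removal set $S$, let $K$ be the set of coloops of $T|S$, and put $F_0:=\cl_\T(E(N)\cup(S-K))$. A \emph{configuration} is a pair $(S,R)$ in which $S$ is a removal set of rank $v$ in $T$, $|S|+|K|\leq2v$, $R\subseteq K$, and each $s\in K-R$ has one of the following properties \emph{relative to the removal set $S-R$}:
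\begin{itemize}
\item $s$ is \emph{tied}: it is an anchor of a thin set that meets $F_0$ and avoids $R$;
\item $s$ is \emph{pinned}: it blocks each of three pairwise disjoint thin sets that avoid $R$.
\end{itemize}
For each $s\in K-R$ we fix one property, and call the corresponding thin sets \emph{certificates}. Thinness, anchoring, and blocking persist when $S-R$ is enlarged to a removal set of size at most $2v$ that avoids the certificates. In particular they hold relative to $S$.

A removal set $S$ of size $v$ that is independent in $T$ gives the configuration $(S,S)$. Choose a configuration with $|S|$ maximum and, subject to this, $|R|$ minimum. Write $S=X\cup Y$ and $M'=M[S]$, and put $F:=\cl_\T(E(N)\cup S)$. This flat has rank $t+v$, so it is small. Unless otherwise stated, our terminology refers to $S$ and $M'$.

\begin{claim}\label{cl:max}
No element outside $F_0$ can be added to $S$ to give a larger removal set.
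\end{claim}

\begin{subproof}
Suppose that $z\notin F_0$ can be added. Then $z\in F$, by the definition of $v$. So $z$ lies in a circuit of $T|(S+z)$, and this circuit meets $K$. The set $K'$ of coloops of $T|(S+z)$ is thus a proper subset of $K$. Now $(S+z,K')$ is a configuration, contrary to our choice.
\end{subproof}

Let $\mathcal B$ be a maximal family of pairwise disjoint thin sets, each blocked by an element of $R$.

\begin{claim}\label{cl:packing}
$|\mathcal B|\leq2|R|$.
\end{claim}

\begin{subproof}
Suppose otherwise, and start with $\mathcal B':=\mathcal B$ and $R':=R$. As long as some element of $R'$ blocks at most two members of $\mathcal B'$, discard that element and those members. The inequality $|\mathcal B'|>2|R'|$ is maintained. At the end $\mathcal B'$ is nonempty and none of its members is blocked by an element of $R-R'$, so $R'\neq\emptyset$. Each element of $R'$ blocks at least three members of $\mathcal B'$. By Lemma \ref{lem:block}(ii), $(S,R-R')$ is a configuration in which the elements of $R'$ are pinned. This contradicts the choice of $R$.
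\end{subproof}

We now construct $W$. Write $N=M'/C\del D$, with $C$ independent and $D$ coindependent in $M'$. A \emph{class} is a parallel class of non-loops of $M(\T)/S$. A flat containing $S$ contains or avoids each class. A class $P$ \emph{supports} $y\in Y$ if $y\in\cl_{M/X}(P)$, and supports $x\in X$ if $x\in\cl^*_{M\del Y}(P)$. Every marked pair of $s$ outside $\cl_\T(S)$ lies in a class supporting $s$.

For each $s\in S$ that has a marked pair, \emph{select} two classes supporting $s$, or all of them if there are fewer than two. For $y\in Y$, at most one class $P$ satisfies $y\in\cl_{M/X}(P\cap C)$, since $C$ is independent and classes are disjoint. If this class exists, we include it in the selection for $y$. We impose the dual rule, with $D$, for $x\in X$.

Let $W$ be the flat spanned by $S$, the certificates, the members of $\mathcal B$, and the selected classes. Put $m:=\rho(W)-\rho(S)$. A class contributes at most 1 to $m$, and a thin set at most 2, by Lemma \ref{lem:anchor}. Pinned elements have no marked pairs, by Lemma \ref{lem:block}(i). Using Claim \ref{cl:packing}, we can therefore charge at most 6 to each element of $K$ and at most 2 to each element of $S-K$. Thus $m\leq2|S|+4|K|$. Since $|K|\leq v$,
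\begin{equation}\label{eq:budget}
 \rho(W)+m\leq|S|+2m\leq5(|S|+|K|)+3|K|\leq13v<\theta.
\end{equation}
Put $O:=E-(F\cup W)$. By Lemma \ref{lem:anchor},
\begin{equation}\label{eq:one}
 \text{a thin set meeting $O$ has at most one element in each of $F$ and $W$.}
\end{equation}

\begin{claim}\label{cl:pairs}
No marked pair meets $O$, and no element of $O$ is removable.
\end{claim}

\begin{subproof}
The second statement follows from the first, Lemma \ref{lem:extend}, and Claim \ref{cl:max}. For the first, suppose by duality that $y\in Y$ has a marked pair $\{a,b\}$ meeting $O$. Then $\{a,b\}\subseteq O$. Its class $P_0$ supports $y$ and was not selected. So $y$ has two selected classes $P_1,P_2\subseteq W$, and $y\notin\cl_{M/X}(P_0\cap C)$.

Put $M'':=M[S-y]$, and let $L$ be a line of $M''$ containing the triangle $\{y,a,b\}$. Apply Lemma \ref{lem:anchor}, relative to $S-y$, to the flats $F$, $W$, and $\cl_\T(S+a)$. This gives $L-y\subseteq O\cap P_0$. Consider
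\[
 N^+:=M''/(C\cap L)\del(D\cap L).
\]
As $L$ is closed and coclosed in $M''$, only $y$ could be a loop or coloop of $N^+$. It is not a loop, since $P_0\cap C$ does not span it. It is not a coloop, since $P_1$ spans it. Theorem \ref{thm:line} now gives $z\in L-y$ and an operation $*\in\{\del,/\}$ such that $M''*z$ is 3-connected with $N^+$ as a minor. Since $N$ is a minor of $N^+\del y$, it is a minor of $M'*z$.

If $M'*z$ were not 3-connected, there would be an obstruction $A$. By \eqref{eq:one}, $A+z$ would avoid $P_1$ or $P_2$. Then $E'-(A+z)$ would span $y$, and $A$ would be a side of a 2-separation of $M''*z$. So $M'*z$ is 3-connected.

By Claim \ref{cl:max} and Lemma \ref{lem:extend}, $z$ lies in a marked pair $\{z,e\}\subseteq O$ of some $s$. Here $s\in Y$ if $*$ is contraction, and $s\in X$ if $*$ is deletion. As $M''*z$ is simple, $s\neq y$. Also $e\notin L$, since otherwise the thin set $L-y$ would have the two anchors $y,s$ in $W$. Let $Q\subseteq W$ be a selected class supporting $s$.

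If $*$ is contraction, then $z\in\cl_{M''}(Q+e)$, contrary to Lemma \ref{lem:guts}. If $*$ is deletion, then $z\in\cl^*_{M'}(Q+e)$. Choose $i\in\{1,2\}$ with $P_i\neq Q$. Lemma \ref{lem:guts} gives $z\in\cl_{M''}(L-z)$, and hence $z\in\cl_{M'}(P_i\cup(L-\{y,z\}))$. This violates orthogonality.
\end{subproof}

\begin{claim}\label{cl:fans}
No fan of $M'$ with at least four elements meets $O$.
\end{claim}

\begin{subproof}
Let $\Phi$ be a maximal such fan. We first show that $\Phi$ has a removable end $w\in W-F$ and an element $f\in F_0$. If $\Phi$ meets $E(N)$, this follows from \eqref{eq:one}, Lemma \ref{lem:ends}, and Claim \ref{cl:pairs}. Otherwise the same facts show that both ends are removable, one being $w\in W-F$ and the other $f\in F-W$.

In the latter case, suppose that $f\notin F_0$. Up to duality, $f$ is contractible, and by Claim \ref{cl:max} it lies in a marked pair $\{f,e\}$ of some $y\in Y$. This pair avoids $W$, so $y$ has two selected classes. One of them, say $P$, avoids $w$ and hence avoids $\Phi$. Moreover $e\notin\Phi$, since otherwise $y$ and $w$ would be anchors of $\Phi$ in $W$. Now $f\in\cl_{M'}(P+e)$ contradicts Lemma \ref{lem:guts}. So $f\in F_0$.

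By duality, assume that $w$ is deletable. Then $w\in\cl_{M'}(\Phi-w)$, and $w$ lies in a marked pair $\{w,b\}\subseteq W-F$ of some $x\in X$. The fan $\Phi-w$ avoids $W$. By Lemma \ref{lem:block}, it is not blocked by $x$, and so it is thin in $M'':=M[S-x]$. Let $L$ be a line of $M''$ containing $\Phi-w$.

Lemma \ref{lem:anchor} gives $L\cap F=\{f\}$, so $x\notin L$. Hence $L$ and $L\cup\Phi$ are thin in $M'$, and $L\cap W\subseteq\{w\}$. Since $\{x,w,b\}$ is a triad of $M''$, we have $w\notin\cl_{M''}(L-w)$. On the other hand, $w\in\cl_{M''/x}(L-w)$. If $w$ were in $L$, it would follow that $x\in\cl_{M''}(L)=L$. Therefore $L\cap W=\emptyset$.

By Theorem \ref{thm:line}, some $z\in L-f\subseteq O$ is removable in $M''$. A marked pair through $z$ relative to $S-x$ would avoid $F$, and hence avoid $x$. As $M/X$ is simple, it would also be a marked pair relative to $S$, contrary to Claim \ref{cl:pairs}. So
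\[
 S':=(S-x)+z
\]
is a removal set, by Lemma \ref{lem:extend}.

We show that $x\in R$. Certainly $x\in K$, or else $S'$ would have rank $v+1$ in $T$. Since $x$ has a marked pair, it is not pinned. Suppose that it is tied, with certificate $A\subseteq W$. Lemma \ref{lem:anchor} gives $A\subseteq F$, so $A+b\subseteq W-w$. But $w$ lies in both $\cl^*_{M'}(A+b)$ and $\cl_{M'}(\Phi-w)$, contrary to orthogonality. Thus $x\in R$.

Finally we show that $(S',R-x)$ is a configuration, contradicting the choice of $R$. Since $x\in K$ and $z\notin F$, the matroid $T|S'$ has rank $v$ and its set of coloops is $(K-x)+z$. So $F_0$ is unchanged. We have $S'-(R-x)=(S-R)+z$, and the old certificates remain valid because $z\notin W$.

It remains to certify $z$. The thin set $L$ avoids every member of $\mathcal B$, so no element of $R$ blocks it. By Lemma \ref{lem:block}(ii), its subsets have the same ranks and coranks in $M[S-R]$, $M''$, and $M'$. So, relative to $(S-R)+z$, the set $L-z$ is thin, and Lemma \ref{lem:guts} shows that $z$ is one of its anchors. As $L-z$ contains $f\in F_0$ and avoids $R$, the element $z$ is tied.
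\end{subproof}

\begin{claim}\label{cl:flex}
No element of $O$ is flexible.
\end{claim}

\begin{subproof}
Let $z\in O$ be flexible. By Claim \ref{cl:pairs} it is essential. By Lemma \ref{lem:OW} and Claim \ref{cl:fans}, it lies in a triangle or triad $\{z,a,b\}$ of $M'$ in which $a$ and $b$ are not essential. If either were in $O$, it would be removable, by Lemma \ref{lem:triangle} or its dual. Thus every flexible element of $O$ forms a triangle or triad with two elements outside $O$.

By duality, let $\{z,a,b\}$ be a triangle, and let $A$ be an obstruction to deleting $z$. Since $z\in\cl^*_{M'}(A)-\cl_{M'}(A)$, the set $A$ contains exactly one of $a,b$. Claim \ref{cl:fans} then gives $|A|\geq3$. By \eqref{eq:one} and Lemma \ref{lem:minimal}(iii), there is a flexible element $w\in A\cap O$. Take a triangle or triad $\{w,a',b'\}$ with $a',b'\notin O$. It shares two elements with $A+z$, by Lemma \ref{lem:minimal}(ii). So $A\cup\{z,a,b,a',b'\}$ is thin, and \eqref{eq:one} forces $\{a',b'\}=\{a,b\}$.

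If $\{w,a,b\}$ is a triad, then $(z,a,b,w)$ is a fan, contrary to Claim \ref{cl:fans}. If it is a triangle, then $A$ spans $z$, which is also impossible.
\end{subproof}

\begin{claim}\label{cl:span}
$O\cap D\subseteq\cl^*_M(E-O)$ and $O\cap C\subseteq\cl_M(E-O)$.
\end{claim}

\begin{subproof}
Let $z\in O$ be $N$-deletable. An obstruction with at least three elements would contain a flexible element of $O$. So $z$ lies in a triad $\{z,a,b\}$ of $M'$. Dually, every $N$-contractible element of $O$ lies in a triangle of $M'$. If $a\in O$, then $a$ is $N$-contractible by the dual of Lemma \ref{lem:triangle}. A triangle through $a$ then forms a four-element fan with $\{z,a,b\}$, contrary to Claim \ref{cl:fans}. So $a\notin O$, and likewise $b\notin O$. As $z\in\cl^*_M(Y\cup\{a,b\})$, the first inclusion follows. The second is dual.
\end{subproof}

We have $O\subseteq C\cup D$. By Claim \ref{cl:span} and orthogonality, a circuit of $M$ inside $O$ would lie in the independent set $C$. So $O$ is independent in $M$, and dually it is coindependent. Submodularity and Lemma \ref{lem:flat} give
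\[
 |O|=\lambda_M(F\cup W)\leq\rho(F)+\rho(W)-\rho(F\cap W)\leq(\theta-1)+m.
\]
Write $O=O_1\cup O_2$ with $|O_1|\leq m$ and $|O_2|\leq\theta-1$. By \eqref{eq:budget}, $W\cup O_1$ is small. So the three small sets $F$, $W\cup O_1$, and $O_2$ cover $E$, a contradiction.
\end{proof}

\section{A lower bound}\label{sec:lower}

Our examples are unions of many four-element fans, in which the deletable ends have low rank and the contractible ends have low corank. They resemble spikes with a tip and a cotip, which are among the exceptional matroids in \cite{BST}, but here the tip and cotip have higher dimension.

\begin{theorem}\label{thm:lower}
Suppose that $k\geq2$ and $t\geq2$, or that $k\geq3$ and $t=0$. There is a 3-connected real-representable matroid with a tangle $\T$ of order $2k+t-2$, and a minor $N$ without loops or coloops, such that $\rho(E(N))=t$ and no set of size $k$ is $\T$-detachable.
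\end{theorem}

\begin{proof}
Put $(a,b):=(k+t-2,\,k)$ if $t\geq2$, and $(a,b):=(k-1,\,k-1)$ if $t=0$. Then $a,b\geq2$. Let $\theta:=a+b=2k+t-2$ and $n:=6\theta$.

Let $V$ be a real vector space of dimension $n+a-b$. Choose generic vectors $d_1,\ldots,d_n$ in an $a$-dimensional subspace of $V$, and generic vectors $u_1,\ldots,u_n$ in $V$. Let $p_1,\ldots,p_n$ be a basis of $\mathbb R^n$. In $V\oplus\mathbb R^n$, put
\[
 q_i:=p_i+d_i,\qquad c_i:=p_i+u_i.
\]
Let $M$ be the matroid on the set $E$ of all vectors $d_i,p_i,q_i,c_i$. Write $D:=\{d_1,\ldots,d_n\}$ and $C:=\{c_1,\ldots,c_n\}$, and call the sets $\{p_i,q_i\}$ \emph{legs}.

We have $M|D\cong U_{a,n}$. The matroid $M/D$ arises from $U_{n-b,n}$ by replacing the $i$th element by a series pair $\{p_i,c_i\}$, and then adding $q_i$ in parallel with $p_i$. Hence $M/D$ is connected and cosimple, $\rk^*_M(C)=b$, and the legs are the components of $M/D\del C$. In $M$, each $\{d_i,p_i,q_i\}$ is a triangle and each $\{p_i,q_i,c_i\}$ is a triad.

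If $E-A$ contains at least $a$ legs, then it spans $D$, and so
\begin{equation}\label{eq:example}
 \lambda_M(A)=\bigl(\rk_M(A)+\rk_M(D)-\rk_M(A\cup D)\bigr)+\lambda_{M/D}(A-D).
\end{equation}

Suppose that $\lambda_M(A)<\theta$. The minor $M/D\del C$ shows that fewer than $\theta$ legs meet both $A$ and $E-A$. If both sets contained $\theta$ legs, then the two terms of \eqref{eq:example} would be at least $a$ and $b$, the latter because of the $U_{n-b,n}$-minor on $\{p_1,\ldots,p_n\}$. So $A$ or $E-A$ meets fewer than $2\theta$ legs. As $n=6\theta$, the family
\[
 \T:=\{A:\lambda_M(A)<\theta\text{ and $A$ meets fewer than $2\theta$ legs}\}
\]
is a tangle of order $\theta$. Equation \eqref{eq:example} holds for all its members.

To see that $M$ is 3-connected, let $A\in\T$ be nonempty with $\lambda_M(A)\leq1$. If $A\subseteq D$, then $\lambda_M(A)=\min\{|A|,a\}$. Otherwise the second term of \eqref{eq:example} is positive, so the first is zero. Then $A$ avoids $D$ and contains no leg, and hence meets at most one leg. Such a set is independent, so $\lambda_M(A)=\rk^*_M(A)\geq\min\{|A|,2\}$. In both cases $|A|=\lambda_M(A)=1$, as required.

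If $t=0$, let $N$ be empty. Otherwise put $H:=\{d_1,\ldots,d_{t-1},c_1\}$. Contracting all $p_i$ and deleting all $q_i$ leaves the matroid represented in $V$ by the vectors $d_i$ and $u_i$. In that matroid, $a-1$ elements of $D-H$ and $n-b$ elements of $C-H$ span a hyperplane avoiding $H$. So $M$ has a minor $N\cong U_{1,t}$ on $H$. By \eqref{eq:example}, each $A\in\T$ containing $H$ has $\lambda_M(A)\geq(t-1)+1$. Hence $\rho(E(N))=t$.

Let $Z$ be an independent and coindependent set of size $k$. If $M\del Z$ is 3-connected, then $Z$ avoids every triad, so $Z\subseteq D$. Dually, if $M/Z$ is 3-connected, then $Z\subseteq C$. Both $D$ and $C$ belong to $\T$, so $\rho(D)\leq a$ and $\rho(C)\leq b$. In every case it follows that $\rho(E(N)\cup Z)\leq t+k-1$. Since $\T$-detachable sets are independent and coindependent, none has size $k$.
\end{proof}

\section{The main result}

We now collect the bounds. The value $t=1$ does not occur: a nonempty matroid without loops or coloops has at least two elements, and the tangle matroids under consideration are simple.

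\begin{theorem}\label{thm:main}
Let $k\geq2$ and $t\geq0$ be integers with $t\neq1$. Then
\[
 2k+t-1\ \leq\ \Theta(k,t)\ \leq\ \min\bigl\{4k+t-2,\ \max\{2k+t-1,\,26k-25\}\bigr\}.
\]
In particular, $\Theta(k,t)=2k+t-1$ whenever $t\geq24(k-1)$.
\end{theorem}

\begin{proof}
The upper bounds are Theorems \ref{thm:four} and \ref{thm:two}. The lower bound is Theorem \ref{thm:lower}, except when $(k,t)=(2,0)$, where it holds by definition.
\end{proof}

The statement about branch width follows by the same reduction as in \cite{GvZ}.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Since $M$ is connected, it has a minor $N'$ without loops or coloops such that $N$ is a minor of $N'$ and $|E(N')|\leq2|E(N)|$; see \cite[Lemma 2.10]{GvZ}. Take a tangle $\T$ whose order is the branch width minus one. This order is at least 3, and $\rho(E(N'))\leq2|E(N)|$. So Theorem \ref{thm:four} or Theorem \ref{thm:two} applies to $M$ and $N'$. The resulting set is independent in $M(\T)$, and hence independent and coindependent in $M$.
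\end{proof}

For $t=0$ and $k\geq3$, the matroid of Theorem \ref{thm:lower} has branch width at least $2k-1$, while $\rk_M(D)=\rk^*_M(C)=k-1$. So the coefficient 4 in Theorem \ref{thm:intro} cannot be lowered below 2, even when $N$ is empty.

We conjecture that $\Theta(k,t)=2k+t-1$ also for $t<24(k-1)$. The proof of Theorem \ref{thm:two} uses the hypothesis $\theta\geq26k-25$ only to ensure $2v\leq\theta-3$ and the inequality \eqref{eq:budget}. The constant there can probably be improved. However, when $t=0$ and $\theta=2k-1$, the set $S$ alone may span a hyperplane and leave no room for $W$, so the full conjecture appears to need a further idea.

\end{document}
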